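\documentclass[11pt]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setenumerate{label={\normalfont(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\SRate}{\mathtt{SRate}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\st}{st}

\title{Finitely presented groups with arbitrarily poor\\ linearly flexible stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

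\begin{document}
\maketitle

\begin{abstract}
For every computable function $f$ we construct a finitely presented solvable group with two properties. Its almost actions and approximate unitary representations can be corrected after enlarging the set, or the dimension, by a constant factor. However, defect $1/f(n)$ does not guarantee accuracy $1/n$, whatever enlargement is allowed. This solves the linearly flexible form of a problem of Bradford. We also show that for finitely presented amenable groups, computability is the only limit on how poor the permutation stability rate can be.
\end{abstract}

\section{Introduction}

Let $\Gamma=\langle S\mid R\rangle$ be a finitely presented group. An \emph{$S$-set} is a non-empty finite set $X$ with a permutation $s_X$ for each $s\in S$. Its \emph{defect}, and its \emph{distance} to a $\Gamma$-set $Y\supset X$, are
\[
\df(X)=\max_{r\in R}\frac{|\{x: r_Xx\ne x\}|}{|X|},\qquad
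\dist(X,Y)=\max_{s\in S}\frac{|\{x\in X:s_Xx\ne s_Yx\}|}{|X|}.
\]
For matrices we use the norm $\|a\|_{\HS}=\sqrt{\tr(a^*a)}$, where $\tr$ is the normalized trace. Given $\varphi:S\to U(d)$ and a unitary representation $\pi$ of $\Gamma$ on a space containing $\C^d$, with inclusion map $\iota$, put
\[
\df(\varphi)=\max_{r\in R}\|\varphi(r)-1\|_{\HS},\qquad
\dist(\varphi,\pi)=\max_{s\in S}\|\varphi(s)-\iota^*\pi(s)\iota\|_{\HS}.
\]
Stability theory, which goes back to Ulam, asks when small defect forces small distance.

\begin{definition}
Let $C\in\N\cup\{\infty\}$. The group $\Gamma$ is \textbf{\emph{permutation stable with overhead $C$}} if for every $\epsilon>0$ there is $\delta>0$ such that every $S$-set $X$ of defect less than $\delta$ is within distance $\epsilon$ of a finite $\Gamma$-set of size at most $C|X|$. \textbf{\emph{Hilbert--Schmidt stability with overhead $C$}} is defined in the same way, with dimension in place of size.
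\end{definition}

Overhead $1$ is ordinary stability, and overhead $\infty$ is the very flexible stability of Becker and Lubotzky \cite{BL}. Finite overhead is the \emph{linearly flexible} range studied in \cite{BLM,Willis}.

We are interested in how $\delta$ depends on $\epsilon$. Becker and Mosheiff \cite{BM} proved that the dependence is polynomial for abelian groups. At the other extreme, Dogon, Levit and Vigdorovich \cite{DLV} (for matrices) and Bradford \cite{Bradford} (for permutations) found finitely generated stable groups whose quantitative behaviour is arbitrarily bad. Their groups are built from a freely chosen infinite sequence of finite groups, and are not finitely presented. Bradford \cite[\S1.2]{Bradford} asks for finitely presented groups that are stable but not polynomially stable. We show that with finite overhead, finitely presented groups can be worse than any computable bound.

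\begin{theorem}\label{thm:main}
Let $f:\N\to\N$ be computable. There are a residually finite solvable group $\Gamma$ of derived length at most $3$, a finite presentation $\Gamma=\langle S\mid R\rangle$, and $C\in\N$ such that:
\begin{enumerate}
\item $\Gamma$ is permutation stable and Hilbert--Schmidt stable with overhead $C$.
\item For all large $n$ there is an $S$-set of defect at most $1/f(n)$ whose distance to every $\Gamma$-set containing it exceeds $1/n$. Likewise, there is a map $S\to U(d)$ of defect at most $1/f(n)$ whose distance to every unitary representation, of any dimension, exceeds $1/n$.
\end{enumerate}
\end{theorem}

For example, the precision to which the relations must be checked need not have a primitive recursive bound. We know of no earlier finitely presented example, for any overhead, in which it exceeds every fixed tower of exponentials. Part (i) does not follow from the other properties of $\Gamma$: Abels' groups are finitely presented, solvable and residually finite, but are not permutation stable even with infinite overhead \cite{Willis}. For matrices, infinite overhead suffices for every residually finite amenable group (see \cite{FFW}), and the content of (i) is the bound $C$.

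Two limitations should be stated. We do not know whether one can take $C=1$, so the theorem does not answer Bradford's question for ordinary stability. Also, as in \cite{BM}, the defect is measured on a fixed finite set of relators. We make no claim about the growth function of \cite{Bradford}, in which the tested relators may vary with $\epsilon$.

Let the \emph{stability rate} $\SRate^C_\Gamma(\epsilon)$ be the supremum of those $\delta\in[0,1]$ that work for $\epsilon$ in the definition of permutation stability with overhead $C$. We determine how small it can be for amenable groups.

\begin{theorem}\label{thm:rate}
For $f:\N\to\N$ the following are equivalent:
\begin{enumerate}
\item $f$ is bounded above by a computable function.
\item There are a finitely presented amenable group $\Gamma$ and $C\in\N$ such that
\[
0<\SRate^C_\Gamma(1/n)\le 1/f(n)\quad\text{for all large }n.
\]
\end{enumerate}
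\end{theorem}

The implication from (ii) to (i) includes ordinary stability, and it also holds for $C=\infty$.

\subsection*{On the proof}

The group is $\Gamma=N\rtimes\Z^2$, where $N$ is a $2$-group of nilpotency class two. One may think of $N$ as a group of $4\times4$ unitriangular matrices with the corner entry removed. The design comes from Abels \cite{Abels}, and from the simulation of counter machines in solvable groups by Kharlampovich \cite{Kh} and by Kharlampovich, Myasnikov and Sapir \cite{KMS}. Finite presentability rests on the work of Baumslag \cite{Baumslag} and of Bieri and Strebel \cite{BS}.

\paragraph{Relations that are slow to derive.}
Some commutators would land in the missing corner. We index them by the configurations of a machine, so that the defining relations make one of them trivial exactly when the next one is. The machine halts from every configuration, so all of them vanish in $\Gamma$. But a run may travel very far before it halts. On a finite region that the run leaves, the relations do not detect the halting, and we can make the commutator act without fixed points. This gives part (ii).

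\paragraph{Periodic extension.}
For part (i) we have to approximate the traces and the invariant random subgroups of $\Gamma$. We restrict such an object to a large finite subgroup of $N$, extend the restriction to a finite quotient of $N$, and induce. Closing a finite window into a periodic object is the method used for wreath products in \cite{LL,LV}, and in quantitative form in \cite{DV}. Here the extension must also preserve the commutator pairing of $N$. We achieve this with a period that is linear in the size of the window. The window therefore fills a fixed proportion of the resulting torus, and this proportion determines the overhead.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} collects background. Section~\ref{sec:group} constructs $\Gamma$ and its presentation. Section~\ref{sec:main} proves Theorem~\ref{thm:main} from the periodic extension result, which is established in Section~\ref{sec:ext}. Section~\ref{sec:rate} proves Theorem~\ref{thm:rate}.

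\section{Preliminaries}\label{sec:prelim}

\subsection*{Standing notations}
\begin{itemize}
\item $\F$ is the field with two elements.
\item $Q=\Z^2$, written multiplicatively. We write $|q|$ for the maximum norm, $Q(L)=\{q:|q|\le L\}$, and $Q^n$ for the subgroup of $n$-th powers.
\item Constants in $O(\cdot)$ may depend on the group and its presentation.
\end{itemize}

\subsection{Traces and invariant random subgroups}

A \emph{trace} on a countable group is a normalized positive definite class function, and a \emph{character} is an extreme trace. An \emph{invariant random subgroup} (IRS) is a conjugation invariant probability measure on the space of subgroups. Traces decompose uniquely as averages of characters, and IRSs decompose uniquely as averages of ergodic ones.

If $\df(\varphi_k)\to0$, then along a subsequence $\tr\circ\varphi_k$ converges to a trace on $\Gamma$. If $\df(X_k)\to0$, then along a subsequence the stabilizer of a random point converges in law to an IRS of $\Gamma$. For amenable groups the limit determines the sequence.

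\begin{theorem}\label{thm:unique}
Let $\Gamma$ be amenable and let $d_k\to\infty$.
\begin{enumerate}
\item Suppose $\varphi_k,\psi_k:S\to U(d_k)$ have defects tending to $0$ and the same limit trace. After passing to a subsequence and conjugating each $\psi_k$ by a unitary, $\|\varphi_k(s)-\psi_k(s)\|_{\HS}\to0$ for all $s\in S$.
\item Suppose $X_k,X_k'$ are $S$-sets of size $d_k$ with defects tending to $0$ and the same limit IRS. Then there are bijections $X_k\to X_k'$ that intertwine each generator on all but $o(d_k)$ points.
\end{enumerate}
\end{theorem}

Part (i) is a consequence of Connes' theorem \cite{Connes}; see the proof of \cite[Theorem 4]{HS}. Part (ii) rests on work of Newman and Sohler \cite{NS} and of Elek \cite{Elek}; see \cite[\S6]{BLT}.

\begin{definition}
Let $0<\alpha\le1$. A trace $\tau$ is \textbf{\emph{$\alpha$-attainable}} if there are finite-dimensional unitary representations $\pi_j$ and projections $p_j$ such that, for all $g\in\Gamma$,
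\[
\tr(p_j)\ge\alpha,\qquad \|\pi_j(g)p_j-p_j\pi_j(g)\|_{\HS}\to0,\qquad \tr(p_j\pi_j(g))/\tr(p_j)\to\tau(g).
\]
An IRS $\mu$ is \textbf{\emph{$\alpha$-attainable}} if there are finite $\Gamma$-sets $Y_j$ and subsets $X_j\subset Y_j$ such that $|X_j|\ge\alpha|Y_j|$, $|gX_j\triangle X_j|=o(|X_j|)$ for all $g$, and the stabilizer of a random point of $X_j$ converges in law to $\mu$.
\end{definition}

The next lemma is a variant of the criteria of \cite{HS,BLT}. For permutations, compare \cite[Theorem 1.7]{Willis}.

\begin{lemma}\label{lem:criterion}
Let $\Gamma$ be amenable. If every character is $\alpha$-attainable, then $\Gamma$ is Hilbert--Schmidt stable with overhead $\lceil1/\alpha\rceil$. If every ergodic IRS is $\alpha$-attainable, then $\Gamma$ is permutation stable with that overhead.
\end{lemma}

\begin{proof}
Direct sums and a diagonal argument show that the $\alpha$-attainable traces form a closed convex set. So all traces are $\alpha$-attainable.

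Suppose that $\varphi_k:S\to U(d_k)$ have defects tending to $0$, but stay a fixed distance from all representations of dimension at most $d_k/\alpha$. By compactness $d_k\to\infty$. Pass to a subsequence with limit trace $\tau$, and take $\pi_j,p_j$ for $\tau$. Let $j=j(k)\to\infty$ so slowly that $\dim\pi_j=o(d_k)$. Take the direct sum of $\lfloor d_k/\operatorname{rank}p_j\rfloor$ copies of $(\pi_j,p_j)$, and add $o(d_k)$ trivial summands to both so that the projection has rank $d_k$. The representation has dimension at most $d_k/\alpha$. Its compression to the range of the projection is within $o(1)$ of a map $\psi_k:S\to U(d_k)$, and the $\psi_k$ have defects tending to $0$ and limit trace $\tau$. This contradicts Theorem~\ref{thm:unique}(i).

For permutations, use disjoint unions and fixed points, complete the partial permutations of the distinguished subset arbitrarily, and apply Theorem~\ref{thm:unique}(ii).
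\end{proof}

\subsection{Tame modules}

A finitely generated $\F[Q]$-module is \emph{tame} if, for every non-zero homomorphism $\chi:Q\to\mathbb R$, it is finitely generated over at least one of the monoids $\{\chi\ge0\}$ and $\{\chi\le0\}$.

\begin{theorem}[Bieri--Strebel \cite{BS}]\label{thm:BS}
If $P$ is tame, then $P\rtimes Q$ is finitely presented.
\end{theorem}

We recall the standard test by valuations. Let $\mathcal O$ be the coordinate ring of a smooth irreducible affine curve over $\F$, and let $Q$ act through a homomorphism $s:Q\to\mathcal O^\times$. Assume that $v\circ s\ne0$ for every place $v$ at infinity. We call the half-lines $\mathbb R_{>0}(v\circ s)$ the \emph{rays} of $\mathcal O$, and of any finitely generated $\mathcal O$-module.

\begin{lemma}\label{lem:rays}
A finite direct sum of such modules is tame if no two of its rays are opposite.
\end{lemma}

\begin{proof}
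Given $\chi\neq0$, we may change its sign so that it lies on no ray. For each place $v$ at infinity choose $q_v$ with $\chi(q_v)>0$ and $v(s(q_v))<0$. The places at which all the $s(q_v)$ are regular are exactly the finite ones. Hence $\mathcal O$ is integral, and therefore finite, over the ring they generate.
\end{proof}

\subsection{Machines that always halt}

We use Conway's encoding of counter machines \cite{Conway}, together with the familiar device of restarting a computation with a growing time limit (compare \cite{Davis,KS}).

\begin{lemma}\label{lem:machine}
Let $F:\N\to\N$ be computable. There are a finite set $\Sigma$, an element $\sigma_0\in\Sigma$, an odd integer $\ell$, and a partially defined map $T$ from $\Omega=\Sigma\times(2\Z+1)$ to itself such that:
\begin{enumerate}
\item On each class $\{\sigma\}\times(m_0+2\ell\Z)$, either $T$ is nowhere defined, or $T(\sigma,m)=(\sigma',\gamma m)$. Here $\sigma'$ and $\gamma$ depend only on the class, and $\gamma\in\{1,p,1/p\}$ for a prime $p\mid\ell$.
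\item Every forward orbit reaches a point where $T$ is undefined.
\item The forward orbit of $\omega_n=(\sigma_0,3^n)$ contains a point $(\sigma,m)$ with $m>F(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite{Minsky} there is a counter machine $\mathcal M$ which, on every input $n$, halts after more than $F(n)+1$ steps. Add four counters, called store, budget, clock and scratch, and consider the following program.
\begin{enumerate}[label=(\arabic*)]
\item Clear the clock, the scratch counter and the counters of $\mathcal M$. Increase the budget by one. Using the scratch counter, copy the budget to the clock and the store to the input of $\mathcal M$.
\item Run $\mathcal M$, decreasing the clock at each step. If $\mathcal M$ halts, halt. If the clock runs out, go to (1).
\end{enumerate}
From any state and any counter values, the program either halts or reaches the start of (1). From then on it runs $\mathcal M$ on a fixed input with growing budgets, so it halts. If it starts at (1) with store $n$ and all other counters zero, then the budget exceeds $F(n)$ before it halts.

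Let $\Sigma$ be the set of states and $\sigma_0$ the start of (1). Assign distinct odd primes to the counters, with $3$ assigned to the store, and let $\ell$ be their product. Read the counters as the exponents of these primes in $m$. An increment multiplies $m$ by a prime $p$. A conditional decrement tests whether $p\mid m$, and if so divides by $p$.
\end{proof}

\section{The groups}\label{sec:group}

Fix $T$ as in Lemma~\ref{lem:machine}. The function $F$ will be chosen in Section~\ref{sec:lower}.

\subsection{Construction}

Let
\[
\Lambda=\F[t^{\pm1},(1+t)^{-1}],\qquad x=t^2+t,\qquad \Lambda_0=\F[x^{\pm1}],\qquad E=\F+\F t.
\]
The ring $\Lambda$ is free over $\Lambda_0$ with basis $1,t$. Make $\F[\Omega]$ a $\Lambda_0$-module by $x(\sigma,m)=(\sigma,m+2\ell^2)$.

Let $D^0=\F[\Omega\times\{0,1\}]$. We regard $(\omega,0)$ as an edge from $\omega$ to $\omega$, and $(\omega,1)$ as an edge from $\omega$ to $T\omega$. This gives surjective linear \emph{source} and \emph{target} maps $D^0\to\F[\Omega]$, where an undefined $T\omega$ is read as $0$. Split $D^0=\bigoplus_iD^0_i$ according to the class of $\omega$ and the label $0$ or $1$. Then $D_i^0\cong\F[y^{\pm1}]$, where $y$ adds $2\ell$ to $m$. Put $\ell_i=\ell/\gamma$, with $\gamma=1$ if the label is $0$ or $T$ is undefined. Note that $\ell_i$ divides $\ell^2$.

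Make $D_i^0$ a $\Lambda_0$-bimodule by letting $x$ act as $y^\ell$ on the left and as $y^{\ell_i}$ on the right. The source map is then left linear, and the target map is right linear. Define
\[
A=B=\Lambda,\qquad D=\Lambda\otimes_{\Lambda_0}D^0\otimes_{\Lambda_0}\Lambda=\bigoplus_iD_i,
\]
\[
U=E\otimes_\F\F[\Omega]\otimes_{\Lambda_0}\Lambda,\qquad
V=\Lambda\otimes_{\Lambda_0}\F[\Omega]\otimes_\F E.
\]
As vector spaces, $D=E\otimes D^0\otimes E$, while $U$ and $V$ are copies of $E\otimes\F[\Omega]\otimes E$. Applying the target map to the middle factor gives a right $\Lambda$-linear surjection $\pi_U:D\to U$. The source map gives a left $\Lambda$-linear surjection $\pi_V:D\to V$.

Put $M=A\oplus D\oplus B$ and $W=U\oplus V$. Let $N=M\times W$ with the product
\[
(h,w)(h',w')=(h+h',\,w+w'+\beta(h,h')),
\]
where
\[
\beta\big((a,d,b),(a',d',b')\big)=\big(\pi_U(ad'),\,\pi_V(db')\big).
\]
Then $N$ is a locally finite group, $W$ is central, and commutators are given by the pairing $[h,h']=\beta(h,h')+\beta(h',h)$.

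Let $K$ be a large odd integer, and define injective homomorphisms $s_1,s_2:Q\to\Lambda^\times$ by
\[
s_1(i,j)=t^i(1+t)^j,\qquad s_2(i,j)=\big(t^{i-j}(1+t)^{i-2j}\big)^K.
\]
Writing $s_1,s_2$ for their values at $q$, let $q\in Q$ act by
\[
a\mapsto as_1^{-1},\quad d\mapsto s_1ds_2^{-1},\quad b\mapsto s_2b,\quad u\mapsto us_2^{-1},\quad v\mapsto s_1v.
\]
The map $\beta$ is equivariant, so we may set
\[
\Gamma=N\rtimes Q.
\]
This group is solvable of derived length at most $3$.

\begin{lemma}\label{lem:tame}
If $K$ is large enough, then:
\begin{enumerate}
\item The sum of any two of $A,B,D,U,V$ is tame, with the possible exceptions of $A\oplus V$ and $B\oplus U$.
\item For $q\ne1$, the subgroup $(1+q)M$ has finite index in $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
The places at infinity of $\Lambda$ are $t=0,1,\infty$. Composed with $s_1$ and $s_2$ they give the vectors $\nu$ and $K\nu'$ respectively, where
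\[
\nu\in\{(1,0),(0,1),(-1,-1)\},\qquad \nu'\in\{(1,-1),(1,-2),(-2,3)\}.
\]
These six vectors are pairwise non-parallel. The rays of $V,A,B,U$ are spanned by the vectors $\nu,-\nu,\nu',-\nu'$ respectively.

The bimodule $D_i$ is the ring
\[
\F[y^{\pm1},t_1,t_2]/(t_1^2+t_1+y^\ell,\ t_2^2+t_2+y^{\ell_i}).
\]
It is finite and \'etale over $\F[y^{\pm1}]$, so it is a product of coordinate rings of smooth curves. Each factor is finite over both copies of $\Lambda$. Its rays are therefore spanned by vectors $e\nu-Ke'\nu'$, with ramification indices $e,e'\ge1$ that do not depend on $K$, and each $\nu'$ occurs. For large $K$ such a ray is close to that of $-\nu'$, but different from it. So opposite rays occur only between $A$ and $V$, and between $B$ and $U$. Lemma~\ref{lem:rays} gives (i).

The rays of each coordinate ring occurring in $M$ span the plane. Hence $q\ne1$ acts on each of them by a non-constant function, which gives (ii).
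\end{proof}

Fix such a $K$. We will also need a filtration. For $e,e'\in\{1,t\}$, give the basis vector $ex^i$ of $\Lambda$ the \emph{position} $i$. Give the basis vectors $e\otimes(\omega,\cdot)\otimes e'$ and $e\otimes\omega\otimes e'$ the position $m/(2\ell^2)$, where $\omega=(\sigma,m)$. For any of our modules $P$, let $P(\rho)$ be the span of the basis vectors with position in $[-\rho,\rho]$.

We regard $M$ and $W$ as free $\Lambda_0$-modules of finite rank, with $x$ acting on $D$ from the left. Then $x$ shifts positions by one and commutes with $Q$. The right action of $x$ on $D$ shifts positions by a bounded amount, and $\pi_U,\pi_V$ change them by a bounded factor. So there is $\kappa\ge1$ such that, for all $\rho\ge1$,
\begin{equation}\label{eq:filtration}
\begin{gathered}
q\cdot P(\rho)\subset P(\rho+\kappa|q|),\qquad
\Lambda(\rho)D(\rho)\Lambda(\rho)\subset D(\kappa\rho),\\
\beta(M(\rho),M(\rho))\subset W(\kappa\rho).
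\end{gathered}
\end{equation}
In particular, the sets $N(\rho)=M(\rho)\times W(\kappa\rho)$ are finite subgroups that exhaust $N$.

\subsection{A finite presentation}

Let $\Gamma_0$ be the group generated by $Q,A,B,D,U,V$, subject to the relations of the six groups $(P\oplus P')\rtimes Q$ for
\[
(P,P')=(A,B),\ (A,U),\ (D,U),\ (D,V),\ (B,V),\ (U,V).
\]
These six groups are finitely presented by Lemma~\ref{lem:tame} and Theorem~\ref{thm:BS}. They are glued along finitely generated subgroups, so $\Gamma_0$ is finitely presented. Take a generating set $S$ consisting of the standard basis of $Q$ and finitely many elements of the five modules. The following further relations hold in $\Gamma$:
\begin{equation}\label{eq:relations}
[a,d]=\pi_U(ad),\qquad [d,b]=\pi_V(db)\qquad(a\in A,\ d\in D,\ b\in B).
\end{equation}

\begin{proposition}\label{prop:fp}
The group $\Gamma$ is the quotient of $\Gamma_0$ by finitely many of the relations \eqref{eq:relations}.
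\end{proposition}

\begin{proof}
Since $(A\oplus D)\rtimes Q$ is finitely presented, the kernel of
\[
(A*D)\rtimes Q\to(A\oplus D)\rtimes Q
\]
is normally generated by finitely many commutators $[a,d]$. The corresponding tensors $a\otimes d$ generate $A\otimes_\F D$ as a $Q$-module, as one sees by mapping $A*D$ onto the Heisenberg group $A\times D\times(A\otimes_\F D)$. Impose \eqref{eq:relations} for these pairs, and for pairs $(d,b)$ chosen in the same way. Call the resulting group $\Gamma_1$.

In $\Gamma_1$, the image of $U$ is normalized by $Q$ and centralized by $A$ and $D$. By our choice of pairs, $A$ and $D$ commute modulo this image. So $(a,d)\mapsto[a,d]$ is a bi-additive, $Q$-equivariant map into it. It agrees with $\pi_U(ad)$ on generators of $A\otimes_\F D$, and hence everywhere. The same applies to $D$ and $B$. Thus all of \eqref{eq:relations} holds in $\Gamma_1$.

Next we show that $A$ commutes with $V$ and that $B$ commutes with $U$. Given $a,d,b$, put $u=\pi_U(ad)$ and $v=\pi_V(db)$. Conjugating $[a,b]=1$ by $d$ shows that the group elements $au$ and $bv$ commute. Each of $a,v$ commutes with each of $u,b$, so this reads $(ub)(av)=(bu)(va)$. Therefore
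\begin{equation}\label{eq:transfer}
[a,\pi_V(db)]=1\iff[\pi_U(ad),b]=1 .
\end{equation}
Take $a=1_A$ and $b=1_B$, the unit elements of the two copies of $\Lambda$. Apply \eqref{eq:transfer} first to $d=e\otimes(\omega,1)\otimes e'$ and then, if $T\omega$ is defined, to $d=e\otimes(T\omega,0)\otimes e'$. We find that $1_A$ commutes with $e\otimes\omega\otimes e'\in V$ if $T\omega$ is undefined, and also if it commutes with $e\otimes T\omega\otimes e'\in V$. By Lemma~\ref{lem:machine}(ii) and induction, $1_A$ commutes with $V$. The $Q$-orbit of $1_A$ spans $A$, so $A$ commutes with $V$. Since $\pi_U$ is surjective, \eqref{eq:transfer} now shows that $B$ commutes with $U$.

Every element of $\Gamma_1$ can therefore be written as a product $a\cdot d\cdot b\cdot u\cdot v\cdot q$. Such expressions are unique in $\Gamma$, so the surjection $\Gamma_1\to\Gamma$ is injective.
\end{proof}

From now on $\langle S\mid R\rangle$ denotes this presentation.

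\section{Proof of the main theorem}\label{sec:main}

\subsection{From long runs to almost actions}\label{sec:lower}

We may assume that $f$ is positive and non-decreasing. Put
\[
L_n=n\big(10^n+f(10^n)^2\big),\qquad F(n)=nL_n,
\]
and let $\Gamma$ be the group constructed from $F$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Fix a large $n$ and write $L=L_n$. Define $\phi:\Omega\to\F$ by setting $\phi(\omega)=1$ exactly when the forward orbit of $\omega$, including $\omega$ itself, contains a point $(\sigma,m)$ with $|m|>F(n)$. Then $\phi(\omega_n)=1$. If $\omega=(\sigma,m)$ and $|m|\le F(n)$, then $\phi(\omega)=\phi(T\omega)$, where the right side is $0$ if $T\omega$ is undefined.

Let $\phi_U$ and $\phi_V$ be the linear functionals on $U$ and $V$ that send $1\otimes\omega\otimes1$ to $\phi(\omega)$ and vanish on the other basis vectors. Put $\rho=2\kappa L$. Since $2\ell^2\kappa\rho\le F(n)$ for large $n$,
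\begin{equation}\label{eq:local}
\phi_U\circ\pi_U=\phi_V\circ\pi_V\quad\text{on }D(\kappa\rho).
\end{equation}

Let the five modules act on triples $(b',v',z)\in B\times V\times\F$ as follows. Coordinates that are not shown are fixed, and products denote the module structures.
\[
\begin{array}{lll}
\theta(a):z\mapsto z+\phi_V(av'),&\quad\theta(d):v'\mapsto v'+\pi_V(db'),&\quad\theta(b):b'\mapsto b'+b,\\[2pt]
\theta(u):z\mapsto z+\phi_U(ub'),&\quad\theta(v):v'\mapsto v'+v.&
\end{array}
\]
The six pairs in the definition of $\Gamma_0$ commute. Hence $\Gamma_0$ acts on $Q\times B\times V\times\F$: the group $Q$ translates the first coordinate, and a module element $g$ acts on the fibre over $q$ by $\theta(q^{-1}\cdot g)$.

We have $[\theta(d),\theta(b)]=\theta(\pi_V(db))$. The commutator $[\theta(a),\theta(d)]$ adds $\phi_V\pi_V(adb')$ to $z$, while $\theta(\pi_U(ad))$ adds $\phi_U\pi_U(adb')$. By \eqref{eq:filtration} and \eqref{eq:local}, every relator in $R$ therefore fixes every point of the finite set
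\[
X=Q(L)\times B(\rho)\times V(\kappa\rho)\times\F .
\]
By \eqref{eq:filtration}, the module elements of $S$ preserve $X$. Let the two generators of $Q$ act on $Q(L)$ cyclically. This changes them only on the boundary of the square, and it makes $X$ an $S$-set of defect $O(1/L)$.

Now let $v_n=1\otimes\omega_n\otimes1\in V$. It is $x^j$ times one of finitely many fixed vectors, for some $0\le j\le3^n$, and $x=s_1(1,1)$. So $[1_A,v_n]\in\Gamma_0$ is represented by a word $\mathsf w$ of length $O(3^n)$. This word is trivial in $\Gamma$. In the action of $\Gamma_0$, however, on the fibre over $q$ it adds
\[
\phi_V\big(s_1(q)\,s_1(q)^{-1}v_n\big)=\phi(\omega_n)=1
\]
to $z$. As $|\mathsf w|=o(L)$, the permutation $\mathsf w_X$ moves at least half of $X$.

If $Y\supset X$ is a $\Gamma$-set, then $\mathsf w_X$ moves a proportion at most $|\mathsf w|\dist(X,Y)$ of the points. Thus $\dist(X,Y)\ge1/(2|\mathsf w|)$.

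Let $\varphi$ consist of the permutation matrices of $X$. Then $\df(\varphi)=\sqrt{2\df(X)}$ and $\|\varphi(\mathsf w)-1\|_{\HS}\ge1$. If $\dist(\varphi,\pi)=\epsilon$, then, normalizing by $|X|$,
\[
\|\pi(s)\iota-\iota\varphi(s)\|_{\HS}^2=2-2\operatorname{Re}\tr\big(\varphi(s)^*\iota^*\pi(s)\iota\big)\le2\epsilon .
\]
Telescoping along $\mathsf w$ gives $1\le|\mathsf w|\sqrt{2\epsilon}$, so $\epsilon\ge1/(2|\mathsf w|^2)$.

For large $n$, both defects are at most $1/f(10^n)$ and both distances exceed $10^{1-n}$. This proves (ii) for all integers between $10^{n-1}$ and $10^n$.
\end{proof}

\subsection{Reduction to the nilpotent subgroup}

\begin{lemma}\label{lem:classes}
For $q\ne1$ there is a finite index subgroup $N_q\le N$, normal in $\Gamma$, such that every $g\in Nq$ is conjugate under $N$ to every element of $N_qg$.
\end{lemma}

\begin{proof}
Let $I_1,I_2\subset\Lambda$ be the non-zero ideals generated by $1+s_1(q)$ and $1+s_2(q)$. Then $W_q=(1+q)W=UI_2\oplus I_1V$ has finite index in $W$. The sub-bimodule $I_1DI_2$ has finite index in $D$, so it contains $ID+DI$ for some non-zero ideal $I$. Put $M_q=I\oplus I_1DI_2\oplus I$. Both $\beta(M_q,M)$ and $\beta(M,M_q)$ lie in $W_q$. Hence
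\[
N_q=(1+q)M_q\times W_q
\]
is normal in $\Gamma$, and it has finite index in $N$ by Lemma~\ref{lem:tame}(ii). Conjugating $g$ by $h\in M_q$ multiplies it by $(1+q)h$ modulo $W_q$. Conjugating further by $w\in W$ multiplies the result by $(1+q)w$.
\end{proof}

\begin{lemma}\label{lem:dichotomy}
A character of $\Gamma$ either vanishes outside $N$ or is $1$-attainable. An ergodic IRS of $\Gamma$ either is almost surely contained in $N$ or is $1$-attainable.
\end{lemma}

\begin{proof}
Suppose $\tau(g)\ne0$, where $g\in Nq$ and $q\ne1$. In the finite factor associated with $\tau$, the projection $p$ onto the $N_q$-invariant vectors is central. Averaging over finite subgroups of $N_q$ and using Lemma~\ref{lem:classes} gives $\tau(pg)=\tau(g)\ne0$. So $p=1$, and $\tau$ is a character of the virtually abelian group $\Gamma/N_q$. It is therefore finite-dimensional.

Suppose that an ergodic IRS $H$ contains $g\in Nq$ with probability $\lambda>0$. For a finite subgroup $G\le N_q$, the set $H\cap Gg$ is empty or a coset of $H\cap G$. By Lemma~\ref{lem:classes} its expected size is $\lambda|G|$. Letting $G$ increase to $N_q$, we see that with positive probability $H$ meets $Nq$ and $H\cap N$ has finite index in $N$.

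In that event, the core of $H\cap N$ in $N$ has finite index and is normalized by $q$. Some power $q^j\ne1$ acts trivially on the quotient. By Lemma~\ref{lem:classes} the elements of $N_{q^j}$ are commutators of $q^j$ with elements of $N$, so $H\supset N_{q^j}$. By ergodicity this holds almost surely for one fixed $j$. Thus $H$ comes from an IRS of a finitely generated virtually abelian group. Every such IRS is a limit of IRSs of finite actions \cite[Theorems 1.2 and 1.3]{BLT}.
\end{proof}

\subsection{From periodic extensions to true representations}

The remaining input is proved in Section~\ref{sec:ext}.

\begin{proposition}[Periodic extension]\label{prop:ext}
There are $0<c\le1/4$, integers $n_j\to\infty$, and finite $Q$-equivariant quotients $\bar N_j$ of $N$ with the following properties, where $\rho_j=cn_j$.
\begin{enumerate}
\item \textbf{(Period)} $Q^{n_j}$ acts trivially on $\bar N_j$, and $N(\rho_j)$ embeds in $\bar N_j$.
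\item \textbf{(Traces)} For every $Q$-invariant trace $\tau$ on $N$ there are traces $\tau_j$ on $\bar N_j$ such that $\max_{N(\rho_j)}|\tau_j-\tau|\to0$.
\item \textbf{(Subgroups)} For every $Q$-invariant IRS $H$ of $N$ there are IRSs $H_j$ of $\bar N_j$ such that the total variation distance between the laws of $H_j\cap N(\rho_j)$ and $H\cap N(\rho_j)$ tends to $0$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
The finite quotients $\bar\Gamma_j=\bar N_j\rtimes Q/Q^{n_j}$ show that $\Gamma$ is residually finite. Consider the square $Q_j=Q(\rho_j/2\kappa)$. For large $j$ it embeds in $Q/Q^{n_j}$ and fills a proportion at least $\alpha=(c/2\kappa)^2$ of it. By \eqref{eq:filtration}, each fixed $g\in N$ satisfies
\begin{equation}\label{eq:window}
q^{-1}gq\in N(\rho_j)\quad\text{for all }q\in Q_j
\end{equation}
once $j$ is large. By Lemmas~\ref{lem:criterion} and~\ref{lem:dichotomy}, it suffices to show that traces and IRSs of $\Gamma$ supported on $N$ are $\alpha$-attainable.

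Let $\tau$ be such a trace. After an arbitrarily small change, $\tau_j$ is the normalized trace of a finite-dimensional representation of $\bar N_j$. Let $\pi_j$ be the induced representation of $\bar\Gamma_j$, and let $p_j$ be the projection onto its fibres over $Q_j$. Then $\tr(p_j)\ge\alpha$. The projection commutes with $N$, and asymptotically with each element of $Q$. For $g\notin N$ we have $\tr(p_j\pi_j(g))=0$ when $j$ is large. For $g\in N$, \eqref{eq:window} gives
\[
\frac{\tr(p_j\pi_j(g))}{\tr(p_j)}=\frac1{|Q_j|}\sum_{q\in Q_j}\tau_j(q^{-1}gq)\longrightarrow\tau(g).
\]

Similarly, after an arbitrarily small change, $H_j$ is the stabilizer of a random point in a finite $\bar N_j$-set. Let $Y_j$ be the induced $\bar\Gamma_j$-set, and let $X_j$ be the union of its fibres over $Q_j$. A fixed element outside $N$ has no fixed points for large $j$. By \eqref{eq:window} and the $Q$-invariance of $H$, the stabilizer of a random point of $X_j$ converges in law to $H$.
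\end{proof}

\section{Periodic extension of traces and random subgroups}\label{sec:ext}

We first construct the quotients $\bar N_j$. We then extend linear functionals on the central subgroup $W$ while preserving prescribed relations, and deduce Proposition~\ref{prop:ext}.

\subsection{Finite quotients of linear period}

Put $\Tr_k(x)=x+x^2+\dots+x^{2^{k-1}}$, so that $\Tr_k(x)=t^{2^k}+t$ in $\Lambda$. Throughout, $k=j!$ with $j$ large.

\begin{lemma}\label{lem:poly}
There are $0<c_0\le1$ and polynomials $p_k\in\F[x]$ with $p_k(0)\ne0$ and $\deg p_k\ge c_02^k$ such that:
\begin{enumerate}
\item $p_k(y^e)$ divides $\Tr_k(y^{e'})$ for all positive divisors $e,e'$ of $\ell^2$.
\item Each $\xi\in\overline\F^{\times}$ is a root of $p_k$ for all large $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z_k$ be the set of $\xi\in\overline\F^\times$ such that $\Tr_k(\zeta^{e'})=0$ whenever $e,e'\mid\ell^2$ and $\zeta^e=\xi$. This set is finite and Galois invariant. Put $p_k=\prod_{\xi\in Z_k}(x-\xi)$. Since $e$ is odd, $p_k(y^e)$ has simple roots, and (i) follows. The polynomial $\Tr_k$ vanishes on $\F_{2^r}$ whenever $2r\mid k$, which gives (ii).

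For large $j$, the field $\F_{2^k}$ contains the $\ell^2$-th roots of unity. For $\lambda\in\F_{2^k}^\times$ we have $\lambda^{\ell^2}\in Z_k$ provided that
\[
\Tr_k(\zeta\lambda^i)=0\qquad\text{whenever }\zeta^{\ell^2}=1\text{ and }1\le i\le\ell^4 .
\]
In the $k$ coordinates of $\lambda$ over $\F$, these are boundedly many polynomial equations of bounded degree, and $\lambda=0$ is a solution. The indicator of the solution set is thus a non-zero polynomial function of degree $O(1)$ on $\F^k$. Such a function is non-zero at $2^{k-O(1)}$ points or more, by the minimum distance of Reed--Muller codes. Finally, the map $\lambda\mapsto\lambda^{\ell^2}$ is at most $\ell^2$-to-one.
\end{proof}

Set
\[
n_j=2^j(2^k-1),\qquad I_j=\Tr_k(x)^{2^j}\Lambda,\qquad P_j=p_k^{2^j},\qquad c=c_0/4\kappa,
\]
and define
\[
M_j=I_j\oplus(I_jD+DI_j)\oplus I_j,\qquad
W_j=\pi_U(I_jD+DI_j)\oplus\pi_V(I_jD+DI_j).
\]
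These subgroups are $Q$-invariant and have finite index, and $\beta(M_j,M)+\beta(M,M_j)\subset W_j$. So $\bar N_j=M/M_j\times W/W_j$ is a finite equivariant quotient of $N$. Every unit $s\in\Lambda$ satisfies $s^{n_j}\equiv1$ modulo $I_j$, so $Q^{n_j}$ acts trivially on $\bar N_j$.

By Lemma~\ref{lem:poly}(i), $I_j\subset P_j\Lambda$, and $I_jD+DI_j$ is contained in both $P_jD$ and $DP_j$. Therefore
\begin{equation}\label{eq:divisible}
M_j\subset P_jM,\qquad W_j\subset P_jW,\qquad \deg P_j\ge c_0n_j=4\kappa\rho_j .
\end{equation}
A non-zero multiple of $P_j$ involves two positions at distance at least $\deg P_j$. Hence $M(\rho_j)$ embeds in $M/M_j$ and $W(\kappa\rho_j)$ embeds in $W/W_j$. This proves Proposition~\ref{prop:ext}(i).

\subsection{Extending functionals on the central subgroup}

Call a subgroup $J\le W^r$ \emph{periodic} if it is invariant under a finite index subgroup of $Q$, acting diagonally.

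\begin{lemma}\label{lem:conductor}
If $J\le W^r$ is periodic, then there are a subring $\Lambda_1=\F[x^{\pm2^a}]$ and a non-zero $g\in\Lambda_1$ such that $g\Lambda_1J\subset J$.
\end{lemma}

\begin{proof}
Suppose that $J$ is invariant under $Q^{2^am}$, with $m$ odd. The ring $\Lambda\times\Lambda$ acts on $W=U\oplus V$, and $q$ acts as $(s_2(q)^{-1},s_1(q))$. It suffices to show that the image of $\F[Q^m]$ contains $g\Lambda\times g\Lambda$ for some non-zero $g\in\Lambda_0$, since we can then take $2^a$-th powers.

The two projections of this image are the rings $\F[t^{\pm e},(1+t)^{\pm e}]$ for the odd numbers $e=mK$ and $e=m$. The ring $\Lambda$ is finite over each of them. Each has fraction field $\F(t)$: the extension is separable, a conjugate of $t$ has the form $\zeta t$ with $\zeta^e=1$, and $(1+\zeta t)^e=(1+t)^e$ forces $\zeta=1$. So each of them contains a non-zero ideal of $\Lambda$.

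The kernels of the two projections are primes with one-dimensional quotients. They are distinct, for otherwise an automorphism of $\F(t)$ would send $s_1(m,0)=t^m$ to $s_2(m,0)^{-1}=x^{-mK}$, which has a different degree. So neither kernel contains the other. It follows that the image contains a non-zero ideal of each factor $\Lambda$. Every non-zero ideal of $\Lambda$ meets $\Lambda_0$ non-trivially.
\end{proof}

In the next lemma the threshold for $j$ depends on $J$, but the size of the window does not. This is what makes the overhead uniform.

\begin{lemma}[Closing lemma]\label{lem:closing}
Let $J\le W^r$ be periodic. For all large $j$, every linear functional on $W^r$ that vanishes on $J$ agrees on $W(\kappa\rho_j)^r$ with one that vanishes on $J+W_j^r$.
\end{lemma}

\begin{proof}
We must show that $W(\kappa\rho_j)^r\cap(J+W_j^r)\subset J$. Take $\Lambda_1$ from Lemma~\ref{lem:conductor}. It is a principal ideal domain over which $W^r$ is free of finite rank. Let $J'$ be the saturation of $\Lambda_1J$. Then $J'$ is the common kernel of finitely many $\Lambda_1$-linear maps $\lambda:W^r\to\Lambda_1$, and $g'J'\subset J$ for some non-zero $g'\in\Lambda_1$. For large $j$, the polynomial $P_j$ lies in $\Lambda_1$ and is divisible by $g'$, by Lemma~\ref{lem:poly}(ii).

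Let $w$ lie in the intersection. By \eqref{eq:divisible}, $w\in J+P_jw'$ for some $w'\in W^r$, so $\lambda(w)=P_j\lambda(w')$. The exponents of $x$ in $\lambda(w)$ lie in an interval whose length is at most $2\kappa\rho_j$ plus a constant depending on $J$. For large $j$ this is less than $\deg P_j$. Hence $\lambda(w')=0$ for each $\lambda$. So $w'\in J'$, and $w\in J$.
\end{proof}

The subgroups $J$ that we need will be periodic because there are only countably many candidates. For a subset $G\subset M^r$, let $[G,M]\le W^r$ be the subgroup generated by the tuples $([h_1,h'],\dots,[h_r,h'])$ with $(h_1,\dots,h_r)\in G$ and $h'\in M$.

\begin{lemma}\label{lem:countable}
Every $G\subset M^r$ has a finite subset $G_0$ with $[G,M]=[G_0,M]$. Consequently, a random subgroup of the form $[G,M]$ whose law is $Q$-invariant is almost surely periodic.
\end{lemma}

\begin{proof}
For each summand $M'\in\{A,B,D_i\}$ we give automorphisms $z$ of $M$ and $z'$ of $M'$ such that $[zh,h']=[h,z'h']$ for $h\in M$ and $h'\in M'$:
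\[
\begin{array}{lll}
M'=A:&z(a,d,b)=(xa,\,xd,\,xb),&z'=x;\\
M'=B:&z(a,d,b)=(xa,\,dx,\,xb),&z'=x;\\
M'=D_i:&z(a,d,b)=(x^{\ell_i}a,\,xd,\,x^{\ell}b),\quad&z'=y^{\ell\ell_i}.
\end{array}
\]
Thus $[G,M']$ depends only on the $\F[z^{\pm1}]$-submodule generated by $G$. In each case $M^r$ is a Noetherian $\F[z^{\pm1}]$-module, which proves the first statement. So there are only countably many subgroups $[G,M]$. An invariant probability measure on a countable $Q$-set is supported on finite orbits.
\end{proof}

\subsection{Traces}

\begin{proof}[Proof of Proposition~\ref{prop:ext}(ii)]
Let $\psi$ be a character of $N$. Since $W$ is central, there is a linear functional $\chi:W\to\F$ with $\psi(h,w)=(-1)^{\chi(w)}\psi(h,0)$. Put
\[
G=\{h\in M:\chi([h,M])=0\},\qquad J=[G,M].
\]
Elements of $G\times W$ act as scalars in the factor associated with $\psi$, so $\psi$ is multiplicative on $G\times W$. It vanishes elsewhere, by conjugation invariance.

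Suppose that $J$ is periodic. For large $j$, Lemma~\ref{lem:closing} gives a functional $\chi'$ on $W/(J+W_j)$ that agrees with $\chi$ on $W(\kappa\rho_j)$. On the normal subgroup $(G\cap M(\rho_j))\times W/W_j$ of $\bar N_j$, define
\[
\psi'(h,w)=(-1)^{\chi'(w)}\psi(h,0).
\]
This function is multiplicative, because $\chi'\circ\beta=\chi\circ\beta$ on $M(\rho_j)\times M(\rho_j)$. It is invariant under conjugation by $\bar N_j$, because $\chi'$ vanishes on $J$. Its extension by zero is therefore a trace on $\bar N_j$, and this trace equals $\psi$ on $N(\rho_j)$.

Now decompose $\tau$ into characters. By uniqueness, the decomposing measure is $Q$-invariant. So $J$ is almost surely periodic, by Lemma~\ref{lem:countable}. Let $\Delta_j(\psi)\le2$ be the uniform distance from $\psi|_{N(\rho_j)}$ to the convex set of restrictions of traces on $\bar N_j$. We have shown that $\Delta_j(\psi)\to0$ almost surely. Convexity and dominated convergence give $\Delta_j(\tau)\to0$.
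\end{proof}

\subsection{Random subgroups}

\begin{proof}[Proof of Proposition~\ref{prop:ext}(iii)]
First let $H$ be an ergodic IRS of $N$, not necessarily $Q$-invariant. Its projection $G\le M$ and its intersection with $W$ are unchanged by conjugation, so they are almost surely constant. Let $\chi:W\to\Theta=W/(H\cap W)$ be the quotient map. There is a random function $\eta_H:G\to\Theta$ such that
\[
H=\{(h,w):h\in G,\ \chi(w)=\eta_H(h)\}.
\]
Conjugation by $h'\in M$ adds $\chi([h,h'])$ to $\eta_H(h)$. The law of $\eta_H(h)$ is a probability measure on a countable group, so $\chi([h,M])$ must be finite. By Lemma~\ref{lem:countable}, the subgroup $J_0=[G,M]$ then has finite image in $\Theta$.

Choose an ordered basis of $\chi(J_0)$, say of size $r$, and extend it to a basis of $\Theta$. Let $\chi_1,\chi_2,\dots$ be the coordinates of $\chi$. Thus $\chi_i$ vanishes on $J_0$ for $i>r$. Put
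\[
G_1=\Big\{(h_i)\in G^r:\ \sum_{i\le r}\chi_i([h_i,h'])=0\text{ for all }h'\in M\Big\},\qquad J_1=[G_1,M]\le W^r .
\]

Suppose that $J_0$ and $J_1$ are periodic, and let $j$ be large. Apply Lemma~\ref{lem:closing} with $J_1$ to the functional $(w_i)\mapsto\sum_{i\le r}\chi_i(w_i)$, obtaining $\chi'_1,\dots,\chi'_r$. Apply it with $J_0$ to each $\chi_i$ with $i>r$, obtaining $\chi_i'$. Here we take $\chi_i'=0$ if $\chi_i$ vanishes on $W(\kappa\rho_j)$, which is the case for all but finitely many $i$. Together these functionals form a linear map $\chi':W/W_j\to\Theta$ that agrees with $\chi$ on $W(\kappa\rho_j)$.

Let $G'=G\cap M(\rho_j)$. We claim that for each $h'\in M$ there is $h''\in M$ with
\begin{equation}\label{eq:same}
\chi'([h,h'])=\chi([h,h''])\quad\text{for all }h\in G'.
\end{equation}
The coordinates with $i>r$ vanish on both sides. For the others, consider the functionals $(h_i)\mapsto\sum_{i\le r}\chi_i([h_i,h''])$ on the finite-dimensional space $(G')^r$. As $h''$ varies, they form the annihilator of $G_1\cap(G')^r$. The functional $(h_i)\mapsto\sum_{i\le r}\chi'_i([h_i,h'])$ vanishes on $G_1$ by construction, so it is one of them. This proves the claim.

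Define
\[
\bar H=\{(h,w)\in\bar N_j:\ h\in G',\ \chi'(w)=\eta_H(h)\}.
\]
It is a subgroup, because $\chi'\circ\beta=\chi\circ\beta$ on $G'\times G'$. By \eqref{eq:same}, the conjugate of $\bar H$ by $h'$ and the conjugate of $H$ by $h''$ have the same intersection with $N(\rho_j)$. The element $h''$ is not random, so this intersection has the law of $H\cap N(\rho_j)$. A uniformly random conjugate of $\bar H$ is therefore an IRS of $\bar N_j$ with exactly the required law on $N(\rho_j)$.

Finally, decompose a $Q$-invariant IRS into $N$-ergodic components, and choose the ordered basis of $\chi(J_0)$ uniformly at random. The subgroups $J_0$ and $J_1$ are Borel functions of these data, and their laws are $Q$-invariant. By Lemma~\ref{lem:countable} they are almost surely periodic. We conclude by convexity and dominated convergence, as for traces.
\end{proof}

\section{Application to the stability rate}\label{sec:rate}

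Theorem~\ref{thm:main} gives the implication from (i) to (ii) in Theorem~\ref{thm:rate}. The converse follows from the next proposition.

\begin{proposition}\label{prop:computable}
Let $\Gamma=\langle S\mid R\rangle$ be finitely presented, amenable, and permutation stable with overhead $C\in\N\cup\{\infty\}$. There is an algorithm which, given a rational $\epsilon>0$, finds a rational $\delta$ with $0<\delta\le\SRate^C_\Gamma(\epsilon)$.
\end{proposition}

\begin{proof}
Let $\mathcal B_r$ be the ball of radius $r$ in the free group on $S$. Let $\st_r(X)$ be the law of $\operatorname{Stab}(x)\cap\mathcal B_r$ for a random point $x\in X$, and compare such laws in total variation. Fix a rational $\eta>0$. In this proof, the constants in $O(\eta)$ are explicit and depend only on $|S|$.

\emph{Step 1.} We compute $r,n_0,\delta_0$ such that any two $S$-sets of the same size $n\ge n_0$, with defects at most $\delta_0$ and with $\st_r$ within $\eta$, are $O(\eta)$-close under some bijection. This is the argument of \cite{NS}, with attention to computability.

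By amenability, there is a finitely supported rational probability measure $m$ on the free group whose image in $\Gamma$ moves by less than $\eta$ under right multiplication by each generator. Finitely many consequences of $R$ witness this, so we can find $m$ and the witnesses by search. Choose $\delta_0$ so that, in any $S$-set of defect at most $\delta_0$, the witnesses fix all but an $\eta$-fraction of the points. Let $m_x$ be the law of $gx$, where $g$ has law $m$. For each $s\in S$, the average distance between $m_x$ and $m_{sx}$ is then at most $2\eta$.

Attach independent standard exponential variables $e_y$ to the points $y$, and let $x$ choose the point $y$ that minimizes $e_y/m_x(y)$. If $m_x$ and $m_{x'}$ are at distance $\lambda$, then $x$ and $x'$ both choose $y$ with probability at least $\min(m_x(y),m_{x'}(y))/(1+\lambda)$. So their choices differ with probability at most $2\lambda$. Grouping points by their choice gives a random partition into pieces of computably bounded size, which cuts an expected $O(\eta)$-fraction of the edges.

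The piece containing $x$ is determined by a ball of computable radius around $x$ and the variables in it. Consider, for each isomorphism type of piece, the proportion of points lying in pieces of that type. For a computable $r$, the expected proportions are obtained from $\st_r(X)$ by a fixed stochastic matrix. Their variances are at most a computable constant times $1/|X|$. By the inequalities of Markov and Chebyshev, for a computable $n_0$ and $|X|\ge n_0$, some partition cuts an $O(\eta)$-fraction of the edges and has proportions within $\eta$ of their expectation. Matching isomorphic pieces in the two $S$-sets completes the step.

\emph{Step 2.} Let $\mathcal G$ be the family of $S$-sets of defect at most $\delta_0$ that are within $\eta$ of a finite $\Gamma$-set with overhead $C$. It is recursively enumerable, is closed under disjoint unions, and contains the one-point set.

For $j\ge r$ so large that $R\subset\mathcal B_j$, consider the laws of random subsets $H\subset\mathcal B_j$ with the following properties:
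\begin{itemize}
\item $H$ contains $1$, and is closed under inverses and under products that stay in $\mathcal B_j$;
\item $H\cap\mathcal B_{j-2}$ and $sHs^{-1}\cap\mathcal B_{j-2}$ have the same law for all $s\in S$;
\item each relator lies in $H$ with probability at least $1-1/j$.
\end{itemize}
Their marginals on $\mathcal B_r$ form a computable rational polytope $\mathcal P_j$, which contains $\st_r(X)$ whenever $\df(X)\le1/j$. By compactness, the $\mathcal P_j$ decrease to the set of marginals of IRSs of $\Gamma$.

Since $\Gamma$ is amenable, each of its IRSs is the limit of a sequence of $S$-sets with defects tending to $0$ \cite[\S6]{BLT}. By stability, these $S$-sets eventually belong to $\mathcal G$. So a search finds $j$ and a finite family $\mathcal G_0\subset\mathcal G$ such that every vertex of $\mathcal P_j$ is within $\eta/2$ of $\st_r(Z)$ for some $Z\in\mathcal G_0$.

Now compute $n_1\ge n_0$ such that, for every $n\ge n_1$, each point of $\mathcal P_j$ is within $\eta$ of $\st_r(X')$ for some $X'\in\mathcal G$ of size $n$. Disjoint unions of members of $\mathcal G_0$ and fixed points suffice. Put $\delta=\min(\delta_0,1/j,1/n_1)$, and let $\df(X)<\delta$. If $|X|<n_1$, then $X$ is already a $\Gamma$-set. Otherwise, Step~1 shows that $X$ is $O(\eta)$-close to a member of $\mathcal G$ of the same size, and hence to a $\Gamma$-set with overhead $C$. It remains to take $\eta$ to be a small enough multiple of $\epsilon$.
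\end{proof}

\end{document}
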